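\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\perf}{{\operatorname{perf}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Integrality at a Prime in Algebraic Extensions]{Integrality at a
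  Prime for Algebraic Extensions of Global Function Fields and
  Diophantine Sets over the Perfect Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $\ell$ be distinct primes. We construct one existential
formula which says, in every algebraic extension $L$ of $\F_p(t)$, that
$x$ vanishes at all primes where the order of $d$ is not divisible by
$\ell$. Nothing is assumed about the residue fields or the genus, and
the Brauer group of $L$ may be trivial. In particular, integrality above
a prime is diophantine in every algebraic extension of a global function
field in which that prime has bounded ramification. We also prove that
the diophantine sets over the perfect closure of a global function field
are exactly the listable sets, in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Davis, Putnam, Robinson and Matiyasevich \cite{DPR61,Mat70} answered
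Hilbert's Tenth Problem by showing that no algorithm can test polynomial
equations for integer solutions. They proved more: every listable
(recursively enumerable) set of integers is described by a polynomial
equation. Undecidability is also known for global function fields, that
is, for finite extensions of $\F_p(t)$, by work that began with
Pheidas \cite{Phe91}. A basic step there is to express by equations that
an element has no pole at a given prime. This paper is about that step
for infinite algebraic extensions of $\F_p(t)$.

\begin{defn}
1. Let $L$ be a field. A subset of $L^n$ is {\em diophantine over $L$}
if it is the projection of the set of $L$-rational solutions of a finite
system of polynomial equations over $L$. Equivalently, it is defined by
an existential formula with parameters from $L$. One equation is enough
if $L$ is not algebraically closed.\\
2. Let $L$ be algebraic over $\F_p(t)$. A {\em prime} of $L$ is an
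equivalence class of nontrivial valuations $v$ of $L$. For a fixed prime
number $\ell\neq p$ and $d\in L^*$, put
\begin{align*}
\Sigma(d)&:=\{\mbox{primes $v$ of $L$}: v(d)\notin \ell\, v(L^*)\},\\
J(d)&:=\{x\in L: v(x)>0\mbox{ for all }v\in\Sigma(d)\}.
\end{align*}
\end{defn}

The valuation rings of a global function field $k$ are diophantine by
work of Rumely \cite{Rum80} and Shlapentokh \cite{Sh94}. Eisentr\"ager
\cite{Eis05} proved the same for the perfect closure $k^{\perf}$ when
$p>2$. Shlapentokh and Springer \cite{SS24} treated extensions $L/k$ in
which the power of $\ell$ in the local degrees is suitably bounded; see
also \cite{MSU24}. For Galois $L/k$ they show, for example, that
integrality above a prime $\pp$ is diophantine when two conditions hold:
the degrees of the finite subextensions have bounded $\ell$-part, and
$\pp$ has finite ramification index in $L$. These proofs use division
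algebras or norm equations. They do not apply when $L\supseteq\Fbar_p$,
because the Brauer group of $L$ is then trivial.

A different method was introduced in the recent work on Hilbert's Tenth
Problem over $\Q$ \cite{OAI26}, following a suggestion of Pheidas
\cite{Phe00}. It uses twists of elliptic curves to force poles to have
even order. Pasten and Vidaux \cite{PV26} carried it over to global
function fields with constant field $\F_q$, $q\equiv 3\bmod 4$, and
showed that listable sets are diophantine there. Fehm \cite{Feh26},
relying on a companion paper, defined $\F_q[u]$ in $\F_q(t)$, uniformly
in $u$ and in the power $q$ of $p$. In both papers the key equations are
solved only over a rational function field, and only at polynomials. Our
main result holds for all elements of all algebraic extensions.

\begin{thm}\label{main}
Let $p$ and $\ell$ be distinct primes. There is an existential formula
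$\varphi(x,d)$ in the language of rings, without parameters, such that
for every algebraic extension $L$ of $\F_p(t)$ and all $x\in L$,
$d\in L^*$,
\[
\varphi(x,d)\mbox{ holds in }L\quad\Leftrightarrow\quad x\in J(d).
\]
\end{thm}

\begin{thm}\label{integrality}
Let $L$ be an algebraic extension of a global function field $k$ of
characteristic $p$, and let $\pp$ be a prime of $k$. Assume that for
some prime $\ell\neq p$ the ramification indices above $\pp$ in the
finite subextensions of $L/k$ have bounded $\ell$-part. Then
\[
\MM_{\pp}:=\{x\in L: v(x)>0\mbox{ for all }v\mid\pp\}
\]
is diophantine over $L$. The ring
$\OO_{\pp}:=\{x\in L: v(x)\geq 0\mbox{ for all }v\mid\pp\}$ is
diophantine as well if one of the following holds:
\begin{enumerate}
\item[(a)] the ramification indices above $\pp$ are bounded;
\item[(b)] some nonconstant $f\in\F_p[X]$ has no root in the residue
  field of any $v\mid\pp$.
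\end{enumerate}
\end{thm}

So either one of the two conditions quoted from \cite{SS24} is enough by
itself. Case (a) includes the maximal unramified extension of $k$. Case
(b) includes $k^{\perf}$, also for $p=2$. If $L$ is perfect and normal
over $k$, the first hypothesis says only that the value group above
$\pp$ is not $\Q$, and the algebraic closure shows that it cannot be
dropped. Remark~\ref{strict} shows that the inequality in the definition
of $J(d)$ has to be strict. We do not know whether Theorem~\ref{main}
holds for $\ell=p$, and our method gives nothing for primes whose value
group is $\Q$.

For the fields $k^{\perf}$ considered in \cite{Eis05} we can determine
all diophantine sets.

\begin{thm}\label{perfect}
Let $k$ be a function field in one variable whose constant field $C$ is
algebraic over $\F_p$, and let $K=k^{\perf}$.
\begin{enumerate}
\item The subfield $k$ and all valuation rings of $K$ are diophantine
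  over $K$.
\item If $C$ is finite, a subset of $K^n$ is diophantine over $K$ if and
  only if it is listable.
\end{enumerate}
\end{thm}

The case $k=C(t)$ is essentially contained in \cite{Feh26}, since $K$ is
then a union of rational function fields.

We first prove Theorem~\ref{main} for global function fields, in
Section~\ref{global}. As in \cite{OAI26,PV26,Feh26}, we ask that one
cohomology class come from a rational point on each of several twists of
an abelian variety. Dihedral twists and the way we shrink Selmer groups
are ideas of Mazur and Rubin \cite{MR07,MR10}. The new problem is to
produce the points for every genus and every finite constant field. We
get them from an Artin $L$-function with root number $-1$, a phenomenon
going back to Armitage and Serre \cite{Arm72}. The representation is
chosen to be wildly ramified, because tame local root numbers become
trivial when the constant field is large. Section~\ref{infinite} passes
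to infinite extensions, and Section~\ref{sectionperf} proves
Theorem~\ref{perfect}.

\section{Background}
We collect here the results from the literature on which the proofs
depend. We also use class field theory and Chebotarev's theorem freely,
and the fact that a diophantine set over a finite extension of $L$ meets
$L^n$ in a set which is diophantine over $L$.

\noindent{\bf Notation.} We write $G_F$ for the absolute Galois group of
a field $F$. If $F$ contains a primitive $\ell$-th root of unity and
$y\in F^*$, then $\chi_y$ is the Kummer character
$\sigma\mapsto\sigma(y^{1/\ell})/y^{1/\ell}$ of $G_F$.

\begin{thm}\label{rank}
Let $A$ be an abelian variety over a global function field $k$ which
becomes constant over a finite separable extension. Then the rank of the
finitely generated group $A(k)$ equals $\ord_{s=1}L(A,s)$.
\end{thm}
\begin{proof}
Over the extension the Tate--Shafarevich group is finite \cite{Mil68}.
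So over $k$ its primary components at primes not dividing the degree are
finite, and the main theorem of \cite{KT03} applies.
\end{proof}

\begin{thm}\label{root}
A representation $\rho:G_F\to SL_2(\C)$ with finite image, for $F$ a
nonarchimedean local field, has a root number $W(\rho)=\pm1$ with the
following properties. Here $a$ is the conductor exponent of $\rho$.
\begin{enumerate}
\item If $\rho=\mu\oplus\mu^{-1}$, then $W(\rho)=\mu(-1)$.
\item Twisting by the unramified quadratic character multiplies
  $W(\rho)$ by $(-1)^a$.
\item Over the unramified extension of degree $f$ the root number is
  $(-1)^{(f-1)a}W(\rho)^f$.
\item Let $k$ be a global function field and let $\rho:G_k\to SL_2(\C)$
  have finite image. If the global root number of $\rho$, the product of
  the local ones, is $-1$, then $L(1/2,\rho)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S3]{Tat79}. Part (3) combines inductivity in degree zero with
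the formula for unramified twists, and (4) comes from the functional
equation of the self-dual representation $\rho$.
\end{proof}

\begin{lem}\label{cft}
Let $k$ be a global function field of characteristic $\neq\ell$. Let $R$
be a finite set of primes and $I$ a set of primes disjoint from $R$.
Assume that no cyclic extension of degree $\ell$ is unramified outside
$R$ and split at all primes of $I$. Then for every id\`ele $(\alpha_v)$
there is $h\in k^*$ with $h\in\alpha_vk_v^{*\ell}$ for $v\in R$ and
$v(h)\equiv v(\alpha_v)\bmod\ell$ for $v\notin R\cup I$.
\end{lem}
\begin{proof}
Consider the open subgroup of the id\`eles generated by $k^*$, the
$\ell$-th powers, the unit id\`eles supported outside $R$, and the
groups $k_v^*$ for $v\in I$. By class field theory and the assumption,
its index is $1$.
\end{proof}

\begin{thm}\label{logic}\leavevmode
\begin{enumerate}
\item Write $a\mid_p b$ if $b=p^ia$ for some $i\geq0$. Every listable
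  relation on $\N$ is positive existentially definable from
  $0,1,+,\mid_p$.
\item The ring $\F_q[t]$ is diophantine over its integral closure in any
  finite extension of $\F_q(t)$.
\item Every listable subset of $\F_q[t]^n$ is diophantine over
  $\F_q[t]$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), combine the definition of multiplication in \cite{Phe87} with
\cite{Mat70}. Part (2) is in \cite{Sh93}, and (3) is in \cite{Dem07}.
\end{proof}

\section{Integrality at a prime for global function fields}\label{global}
The goal of this section is the following form of Theorem~\ref{main}.

\begin{thm}\label{special}
There are a power $q$ of $p$ and an existential formula $\varphi_0(x,d)$
with coefficients in $\F_q$ such that the following hold for every field
$F\supseteq\F_q$ and all $x\in F$, $d\in F^*$.
\begin{enumerate}
\item If $\varphi_0(x,d)$ holds, then $v(x)>0$ for every valuation $v$
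  of $F$ with $v(d)\notin\ell\,v(F^*)$.
\item If $F$ is a global function field and $x\in J(d)$, then
  $\varphi_0(x,d)$ holds.
\end{enumerate}
\end{thm}

\noindent{\bf Notation.} Choose an odd prime $r\neq p,\ell$ modulo which
$\ell$ has odd order. Such primes exist because the numbers
$(\ell^a-1)/(\ell-1)$, for odd primes $a$, are odd and pairwise coprime.
Then $-1$ is not a power of $\ell$ modulo $r$. Let $m$ be the least
common multiple of $2pr$ and $\ell$, let $\OO=\Z[\mu_m]\subset\C$, let
$\lambda$ be a prime ideal of $\OO$ above $\ell$, and put
$\kappa=\OO/\lambda$. The group $\mu_\ell$ maps to $1$ in $\kappa$.

Choose a finite field $\F_{q_0}\supseteq\F_{p^2}$ containing a primitive
$r\ell$-th root of unity, and identify its $r\ell$-th roots of unity
with $\mu_{r\ell}\subset\OO$. Fix $b\in\F_{q_0}\setminus\{0,\pm1\}$ and
put
\[
Z:=\{1,-1,b,b^{-1}\},\qquad u_b:=b+b^{-1}-2 .
\]
We use the quadratic extension $\F_{q_0}(z)/\F_{q_0}(u)$ given by
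\begin{equation}\label{uz}
u=z+z^{-1}-2 .
\end{equation}
Its involution $c$ sends $z$ to $z^{-1}$, and it ramifies only at
$z=\pm1$.

For a character $\omega$ of a separable quadratic extension,
$\det\Ind\omega$ is the quadratic character of the extension times the
corestriction of $\omega$. On Kummer characters corestriction is given
by the norm. So $\det\Ind\omega$ does not change when $\omega$ is
multiplied by a Kummer character of an element of norm $1$.

\begin{lem}\label{character}
There is a character $\psi:G_{\F_{q_0}(z)}\to\mu_{2pr}$, unramified
outside $Z$, such that the representation $\rho=\Ind\psi$ of
$G_{\F_{q_0}(u)}$ has the following properties.
\begin{enumerate}
\item $\det\rho=1$, and $\rho$ is tame away from $u=0$.
\item At $u=u_b$ the image of inertia has order $r$.
\item At $u=0$ the image of inertia has order $4p$, wild inertia fixes
  no nonzero vector, and the conductor exponent is odd.
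\end{enumerate}
\end{lem}
\begin{proof}
We first define an extension $\F_{q_0}(X,Y)$ of $\F_{q_0}(z)$. For odd
$p$ let
\[
Y^p-Y=X^2=\frac{z+1}{z-1}.
\]
It is Galois over $\F_{q_0}(u)$. Its group is dicyclic of order $4p$,
generated by $(X,Y)\mapsto(X,Y+1)$ and $(X,Y)\mapsto(\sqrt{-1}\,X,-Y)$.
For $p=2$ let
\[
Y^2+Y=X^3,\qquad X^2+X=\frac1{z+1}.
\]
The Galois group over $\F_{q_0}(u)$ is now the quaternion group of order
$8$. It consists of the maps
$(X,Y)\mapsto(X+\alpha,Y+\alpha^2X+\beta)$ with $\alpha\in\F_4$ and
$\beta^2+\beta=\alpha^3$.

In both cases the extension of $\F_{q_0}(z)$ is cyclic of degree $2p$,
totally ramified at $z=1$, tame elsewhere, and unramified outside
$z=\pm1$. A faithful character $\psi_1$ of its group induces a faithful
representation with determinant $1$, in which the Sylow $p$-subgroup
fixes no nonzero vector.

For odd $p$, the conductor exponent of $\psi_1$ at $z=1$ is $2$ and the
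discriminant exponent of \eqref{uz} at $u=0$ is $1$. So $\Ind\psi_1$ has
exponent $3$ there. For $p=2$, the curve has genus $1$ and $\psi_1^2$
has exponent $2$. By the Riemann--Hurwitz and conductor-discriminant
formulas, $\psi_1$ has exponent $3$. The discriminant exponent of
\eqref{uz} is $2$, so $\Ind\psi_1$ has exponent $5$.

Now let $\psi$ be the product of $\psi_1$ and the Kummer character of
order $r$ of $(z-b)/(1-bz)$. This element has norm $1$, and its divisor
is $(b)-(b^{-1})$.
\end{proof}

Let $M$ be the group $\kappa$ with Galois action given by $\psi$.

\begin{lem}\label{class}
Over some finite extension $\F_q$ of $\F_{q_0}$ there is a class
$\theta\in H^1(\F_q(z),M)$ which is ramified at $z=0$, unramified
outside $z=0,\infty$, and locally trivial at the points of $Z$.
\end{lem}
\begin{proof}
On the curve cut out by $\psi$, choose points $P_0$ above $z=0$ and
$P_\infty$ above $z=\infty$. The group of $\Fbar_p$-points of the
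Jacobian is divisible. So after extending the constants, both points are
rational and there is a function $f$ with divisor $P_0-P_\infty$ modulo
$\ell$. View $\chi_f$ as a homomorphism to $\Z/\ell\Z\subseteq M$, and
let $\theta$ be its corestriction to $\F_q(z)$.

By the double coset formula, $\theta$ is unramified outside
$z=0,\infty$. The prime $z=0$ splits completely, and $\chi_f$ ramifies
at exactly one point above it, so $\theta$ ramifies at $z=0$. A further
constant extension makes $\theta$ locally trivial at the points of $Z$.
\end{proof}

We fix a cocycle representing $\theta$. On the inertia groups at $z=0$
and $z=\infty$ it is a homomorphism to a group of exponent $\ell$, so it
factors through $\chi_z$. Choose a supersingular elliptic curve $E$, and
enlarge $q$ so that:
\begin{itemize}
\item $[\F_q:\F_{q_0}]$ is even, and every element of $\F_{q_0}$ is a
  $4m$-th power in $\F_q$;
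\item at each prime of $\F_q(u)$ other than $u=0$, the decomposition
  group has cyclic image under $\rho$ (this is possible by tameness);
\item $E$ is defined over $\F_q$, its Frobenius endomorphism is
  multiplication by $+\sqrt q$, and all its points of order dividing
  $\ell m$ are rational.
\end{itemize}
This is the $q$ of Theorem~\ref{special}. The abelian varieties
$A:=\OO\otimes_\Z E$ and $B:=\lambda\otimes_\Z E$ carry an action of
$\OO$. The inclusion $\lambda\subset\OO$ gives an \'etale isogeny
$\pi:B\to A$ whose kernel is $\kappa\otimes E[\ell]\cong\kappa^2$.

Let $U=\Gm\setminus Z$. For each nonzero $e\in\ker\pi$, the finite group
$(\kappa\rtimes\mu_m)\times\mu_\ell$ acts on the variety $B$ by
$(a,\xi,\zeta)P=\zeta\xi P+ae$. The triple $(\theta,\psi,\chi_h)$
defines a torsor under this group over $U\times\Gm$, with coordinates
$(z,h)$. Twist $B$ by this torsor. For a field $F\supseteq\F_q$, the
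$F$-points of the fiber over $(z,h)\in U(F)\times F^*$ are the points
$P\in B(F^{\sep})$ with
\begin{equation}\label{twist}
(\psi\chi_h)(\sigma)\cdot\sigma P+\theta(\sigma)e=P
\qquad\mbox{for all }\sigma\in G_F .
\end{equation}
Here $\psi$ and $\theta$ are pulled back to $G_F$ along $z$. Cover each
of these finitely many twists by finitely many affine open sets, and let
$V\to U\times\Gm$ be the disjoint union of all of them.

\begin{defn}
Let $F\supseteq\F_q$ be a field, let $u\in F$, and put
$F'=F[z]/(z^2-(u+2)z+1)$. We say that $\Phi(u)$ holds if there is
$h\in F'^*$ such that $(z,hz^i)$ is in the image of $V(F')$ for each
$i=0,\dots,\ell-1$.
\end{defn}

Since $V$ is affine, writing its equations in the basis $1,z$ of $F'$
turns $\Phi$ into an existential formula with coefficients in $\F_q$.

\begin{lem}\label{sound}
If $\Phi(u)$ holds in $F$, and $v$ is a valuation of $F$ with $v(u)<0$,
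then $v(u)\in\ell\,v(F^*)$.
\end{lem}
\begin{proof}
Suppose not. We may replace $F$ by its henselization, which has the same
value group. Then \eqref{uz} has a root $z\in F$ with $v(z)=-v(u)>0$,
and this root gives a homomorphism $F'\to F$. So there is $h\in F^*$
such that \eqref{twist} can be solved for each of the pairs $(z,hz^i)$.

As $v(z)\notin\ell\,v(F^*)$, some $\sigma$ in the inertia group of $F$
has $\chi_z(\sigma)\neq1$. It restricts to an inertia element at the
prime $z=0$ of $\F_q(z)$. Hence $\psi(\sigma)=1$ and
$\theta(\sigma)\neq0$. Choose $i$ with $\chi_{hz^i}(\sigma)=1$. For this
$i$, equation \eqref{twist} reads $\sigma P+\theta(\sigma)e=P$.

Since $B$ is an abelian variety over $\F_q$, reduction at $v$ is a
homomorphism on $B(F^{\sep})$. It is injective on $B(\F_q)$, and it
takes the same value on $P$ and $\sigma P$. So $\theta(\sigma)e=0$, a
contradiction.
\end{proof}

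Now let $k\supseteq\F_q$ be a global function field. For a nonconstant
$u\in k$, let $W(u)$ be the global root number of the restriction of
$\rho$ to $G_k$. By Theorem~\ref{root}(1) and the choice of $q$, only
the zeros of $u$ contribute to $W(u)$. Call $u$ {\em admissible} if all
its poles have order divisible by $\ell$ and each of $u$, $u+4$ and
$u-u_b$ has a simple zero.

\begin{prop}\label{complete}
Let $u\in k$ be admissible. If $W(u)=-1$ or $\ell=2$, then $\Phi(u)$
holds in $k$.
\end{prop}
\begin{proof}
At a simple zero of $u$ or of $u-u_b$, the image of inertia is the one
described in Lemma~\ref{character}. So $k'=k(z)$ is a quadratic field
extension, and $\psi$ has order $2pr$ on $G_{k'}$. In particular its
values generate the ring $\kappa$.

Let $R$ be the set of primes of $k'$ at which $z$ takes a value in $Z$.
It is stable under $c$, and $\psi$ and $k'/k$ are unramified outside
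$R$. The zeros and poles of $z$ have order divisible by $\ell$. Hence
over $k'$ both $\theta$ and $\chi_z$ are everywhere unramified, and they
are locally trivial on $R$.

Call a prime $w$ of $k'$ {\em silent} if its decomposition group acts
nontrivially on $M$. Then $H^1(k'_w,M)=0$, by local duality and the
Euler characteristic formula, because $\mu_\ell\subset k'$. As
$\psi^c=\psi^{-1}$, the set of silent primes is stable under $c$. The
elements of $G_{k'}$ that act nontrivially on $M$ generate $G_{k'}$.
By Chebotarev's theorem, no nontrivial abelian extension of $k'$ splits
at almost all silent primes.

\smallskip
\noindent{\bf Claim 1:} There is $\alpha\in k^*$ such that, for
$\omega_0=\psi\chi_\alpha$, the representation $\Ind\omega_0$ has
determinant $1$ and root number $-1$, and outside $R$ the character
$\omega_0$ ramifies only at silent primes which are split over $k$.

\noindent{\bf Proof of Claim 1:} If $W(u)=-1$, take $\alpha=1$.
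Otherwise $\ell=2$, so $p$ is odd. Let $I$ be the set of primes of $k$,
not below $R$, which split in $k'$ into silent primes. By Chebotarev's
theorem as above, the only quadratic extension of $k$ that splits at all
primes of $I$ is $k'$. It ramifies at a simple zero of $u+4$. So
Lemma~\ref{cft} applies to $I$ and the set of zeros of $u$. It gives
$\alpha$ such that $\chi_\alpha$ is unramified and nontrivial at one
simple zero of $u$, trivial at the other zeros, and ramified only at
primes of $I$. By Theorem~\ref{root}(1),(2) and
Lemma~\ref{character}(3), twisting $\rho$ by $\chi_\alpha$ changes
exactly one local root number. This proves Claim~1.

\smallskip
Let $\Omega$ be the set of characters $\omega_0\chi_y$, where $y\in k'$
has norm $1$ and is a local $\ell$-th power at every prime of $R$. It is
stable under multiplication by $\chi_z$. For $\omega\in\Omega$, let
$A_\omega$ and $B_\omega$ be the twists over $k'$ on which $\sigma$ acts
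by $P\mapsto\omega(\sigma)\cdot\sigma P$. Since
$\omega\equiv\psi\bmod\lambda$, the kernel of $B_\omega\to A_\omega$ is
$M^2$. We get a connecting homomorphism
\[
\partial:A_\omega(k')\to H^1(k',M)^2 .
\]
Let $S(\omega)$ be the finite dimensional $\kappa$-space of classes
$s\in H^1(k',M)$ such that for every prime $w$ of $k'$:
\begin{itemize}
\item if $\omega$ is unramified at $w$, so is $s$;
\item if $\omega$ is ramified at $w$, then $s$ becomes trivial over the
  extension of $k'_w$ cut out by $\omega$.
\end{itemize}
Put $S=S(\omega_0)$. Then $\theta\in S$.

\smallskip
\noindent{\bf Claim 2:} For $\omega\in\Omega$, the image of $\partial$
is nonzero and lies in $S(\omega)^2$.

\noindent{\bf Proof of Claim 2:} At primes of $k$ below $R$, the
representations $\Ind\omega$ and $\Ind\omega_0$ are locally isomorphic.
Any other prime is split or inert in $k'$. At an inert one both are
unramified, since an element of norm $1$ is a unit there. In either case
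both have the form $\mu\oplus\mu^{-1}$ with $\mu^{4m}=1$, so their local
root numbers are $1$. Thus $\Ind\omega$ has root number $-1$, and
$L(1/2,\omega)=0$. By the choice of $E$,
\[
L(A_\omega,s)=\prod_{a\in(\Z/m\Z)^*}L(s-1/2,\omega^a)^2 ,
\]
and no factor has a pole at $s=1$. By Theorem~\ref{rank}, the finitely
generated $\OO$-module $A_\omega(k')$ has positive rank. As $\lambda$ is
a projective $\OO$-module, $B_\omega(k')=\lambda\otimes_\OO
A_\omega(k')$. So $\ker\partial=\lambda A_\omega(k')\neq A_\omega(k')$.

Now let $Q\in A_\omega(k')$. If $\omega$ is unramified at $w$, then
$\partial Q$ is unramified, because $\pi$ is finite \'etale and defined
over $\F_q$. Suppose that $\omega$ ramifies at $w$, and let $F/k'_w$ be
the extension it cuts out, so that $Q\in A(F)$. The reduction of $Q$ is
fixed by a root of unity $\xi\neq1$ in $\mu_m$. It is killed by $m$,
because $1-\xi$ divides $m$. Its preimages under $\pi$ are killed by
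$\ell m$, so they are $\F_q$-rational. By Hensel's lemma
$Q\in\pi B(F)$. This proves Claim~2.

\smallskip
\noindent{\bf Claim 3:} If $S_0\subseteq S$ is a subspace of even
codimension, then there is $\omega\in\Omega$ with
$S(\omega\chi_z^i)\subseteq S_0$ for all $i$.

\noindent{\bf Proof of Claim 3:} Let $M'$ be $\kappa$ with the action of
$\psi^{-1}$. Conjugation by a lift of $c$ sends $s\in H^1(k',M)$ to a
class $s^c\in H^1(k',M')$. Let $N/k'$ be the extension cut out by
$\omega_0$. The group $\Gal(N/k')$ is abelian and contains an element
acting by a scalar $\neq1$, so its cohomology with values in $M$ or $M'$
vanishes. Therefore restriction to $G_N$ is injective. Consider the
$G_{k'}$-equivariant homomorphism
\[
G_N\to\Hom_\kappa(S,M)\oplus\Hom_\kappa(S,M'),\qquad
\sigma\mapsto\bigl(s\mapsto s(\sigma),\ s\mapsto s^c(\sigma)\bigr).
\]
Its image in either summand is a $\kappa$-subspace whose elements have
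no common zero on $S$ except $0$, so it is the whole summand. The simple
$\F_\ell[G_{k'}]$-modules $M$ and $M'$ are not isomorphic, because $-1$
is not a power of $\ell$ modulo $r$. Hence the homomorphism is
surjective.

Choose independent linear forms $f_1,g_1,\dots,f_n,g_n$ on $S$ with
common kernel $S_0$. By Chebotarev's theorem there are primes
$w_1,\dots,w_n\notin R$, lying above distinct primes of $k$ that split
completely in $N$, such that a Frobenius element at $w_j$ maps to
$(f_j,g_j)$. Put $T=\{w_1,cw_1,\dots,w_n,cw_n\}$. Then localization
\begin{equation}\label{loc}
S\to\bigoplus_{w\in T}H^1_{\mathrm{ur}}(k'_w,M)
\end{equation}
is surjective, and its kernel is $S_0$.

Apply Lemma~\ref{cft} to $k'$, $R$ and the silent primes outside $R$.
We get $h\in k'^*$ which is a local $\ell$-th power on $R$, and whose
divisor away from the silent primes is $w_1+\dots+w_n$ modulo $\ell$.
Put $\omega=\omega_0\chi_{h/h^c}$. At $w\in T$ each $\omega\chi_z^i$ is
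ramified of order $\ell$. At every other prime, $S(\omega\chi_z^i)$ and
$S$ are defined by the same local condition: on $R$ the two characters
agree, at silent primes the local cohomology is zero, and elsewhere both
characters are unramified.

Let $s'\in S(\omega\chi_z^i)$ and $s\in S$. The local invariants of
$s'\cup s^c\in H^2(k',\kappa)$ add up to zero. We check that they vanish
at each $w\notin T$. This is clear if $w$ is silent or if both classes
are unramified. In the remaining case $\omega_0$ is ramified at $w$ and
locally trivial modulo $\lambda$. This forces $\ell=2$, and $\omega_0$
is locally a quadratic character $\chi_y$. Both classes are then locally
multiples of $\chi_y$, and $\chi_y\cup\chi_y=\chi_y\cup\chi_{-1}=0$.

Given $w\in T$, use \eqref{loc} to choose $s$ such that $s^c$ is nonzero
at $w$ and zero at the rest of $T$. Then $s'$ is orthogonal at $w$ to a
nonzero unramified class, so $s'$ is unramified at $w$. It also becomes
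trivial over a totally ramified extension of $k'_w$, so it is zero at
$w$. Hence $s'$ lies in $S$ and in the kernel of \eqref{loc}. This
proves Claim~3.

\smallskip
If $\dim S$ were even, Claim~3 with $S_0=0$ would contradict Claim~2. So
$\dim S$ is odd. If the class $\theta$ is zero over $k'$, then
\eqref{twist} has a solution in $\ker\pi$ for every $h$, and we are
done. Otherwise take $S_0=\kappa\theta$ in Claim~3, and write
$\omega=\psi\chi_h$ with a new $h\in k'^*$. By Claim~2, for each $i$
there are $Q\in A_{\omega\chi_z^i}(k')$ and a nonzero $e\in\kappa^2$
with $\partial Q=-\theta e$. A suitable preimage of $Q$ under $\pi$
solves \eqref{twist} for the pair $(z,hz^i)$. So $\Phi(u)$ holds.
\end{proof}

For odd $\ell$ we need a way to change the sign $W(u)$.

\begin{lem}\label{sign}
If $\ell$ is odd, then a zero $v$ of $u$ of order exactly $\ell$
contributes the factor $-1$ to $W(u)$.
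\end{lem}
\begin{proof}
Let $F$ be the unramified extension of $k_v$ of degree $\ell$. By
Theorem~\ref{root}(3), the root numbers over $k_v$ and over $F$ agree.
The field $F$ contains the uniformizer $u^{1/\ell}$, so it is unramified
of even degree over $F_0=\F_{q_0}((u^{1/\ell}))$. If $a$ is the
conductor exponent in Lemma~\ref{character}(3), then the exponent over
the tame extension $F_0$ is $2+\ell(a-2)$, which is odd. Now apply
Theorem~\ref{root}(3) again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
For $d\in F^*$ let
\[
D(d):=\{0\}\cup\bigl\{x\in F^*:(\exists\,y\in F^*)\
\Phi(dy^\ell)\mbox{ and }\Phi\bigl(x^\ell/(dy^\ell)\bigr)\bigr\}.
\]
Let $\varphi_0(x,d)$ say that there are $d_1,d_2\in F^*$ and
$x_1,x_2\in F$ with
\[
x=x_1+x_2\quad\mbox{and}\quad x_i\in D(d_i)\cap D(d/d_i)\mbox{ for }i=1,2.
\]

Suppose that $v(d)\notin\ell\,v(F^*)$ and $0\neq x\in D(d)$. The values
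of $dy^\ell$ and $x^\ell/(dy^\ell)$ are not in $\ell\,v(F^*)$, so both
are positive by Lemma~\ref{sound}. Hence $v(x)>0$. For each $i$ the same
argument applies to at least one of $d_i$ and $d/d_i$, and (1) follows.
For (2), let $F=k$ be a global function field.

\smallskip
\noindent{\bf Claim:} If there are primes $v_1,v_2$ with $v_1(d)=1$ and
$v_2(d)=-1$, then $J(d)\subseteq D(d)$.

\noindent{\bf Proof of Claim:} Let $0\neq x\in J(d)$, and write
$u_1=dy^\ell$ and $u_2=x^\ell/u_1$. We choose $y$ by weak approximation.
First we require that $v_2(u_2)=1$, and that $0<v(u_1)<\ell$ for the
other $v\in\Sigma(d)$. Then $v_1(u_1)=1$. On $\Sigma(d)$ we have
$v(u_1)+v(u_2)\geq\ell$, so $u_1$ and $u_2$ both vanish there. Hence all
their poles have order divisible by $\ell$.

There are infinitely many primes at which $d$ is a local $\ell$-th
power. At such a prime, with uniformizer $\varpi$, we can make $u_1$ or
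$u_2$ approximate the local $\ell$-th power $u_b+\varpi$, or, if
$p\neq2$, the local $\ell$-th power $-4+\varpi$. Using four such primes,
we make $u_1$ and $u_2$ admissible. If $\ell=2$, we are done by
Proposition~\ref{complete}.

Let $\ell$ be odd. Let $P$ be a finite set containing the primes used so
far and all zeros and poles of $u_1,u_2$. For any $n_1,n_2\in\{1,2\}$
there is $f\in k^*$, as close to $1$ on $P$ as we like, with exactly
$n_1$ zeros and $n_2$ poles, all simple. Indeed, the number of primes in
a ray class of fixed modulus tends to infinity with the degree of the
class. So we may choose the poles, one of them of large degree, and all
but one of the zeros, and then find the last zero in the required ray
class.

Replace $y$ by $yf$. The elements $u_1f^\ell$ and $u_2f^{-\ell}$ are
still admissible. By Krasner's lemma the local representations at the
primes of $P$ do not change. So Lemma~\ref{sign} gives
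\[
W(u_1f^\ell)=(-1)^{n_1}W(u_1),\qquad
W(u_2f^{-\ell})=(-1)^{n_2}W(u_2).
\]
We choose $n_1,n_2$ to make both equal to $-1$, and apply
Proposition~\ref{complete}. The claim follows.

\smallskip
Now let $d$ be arbitrary and $x\in J(d)$. Choose $d_1$ with orders $1$
and $-1$ at two primes where $d$ is a unit. Choose $d_2$ in the same
way, and so that it is a unit at all zeros and poles of $d_1$. The claim
applies to $d_i$ and to $d/d_i$. The finite sets
$\Sigma_i=\Sigma(d)\cup\Sigma(d_i)$ contain $\Sigma(d/d_i)$, and
$\Sigma_1\cap\Sigma_2=\Sigma(d)$. By weak approximation we can write
$x=x_1+x_2$ with $x_i$ vanishing on $\Sigma_i$. So $\varphi_0(x,d)$
holds.
\end{proof}

\section{Integrality at a prime for infinite algebraic
  extensions}\label{infinite}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $L\supseteq\F_q$. By Theorem~\ref{special}(1),
$\varphi_0(x,d)$ implies $x\in J(d)$. Conversely, let $x\in J(d)$. For
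each global subfield $k$ of $L$ containing $\F_q(t,x,d)$, consider the
finite set of primes $v$ of $k$ with $v(d)\notin\ell\,v(k^*)$ and
$v(x)\leq0$. These sets form an inverse system under restriction. An
element of the inverse limit would be a prime in $\Sigma(d)$ at which
$x$ does not vanish. So one of the sets is empty. Then $\varphi_0(x,d)$
holds in the corresponding $k$ by Theorem~\ref{special}(2), and hence in
$L$.

For general $L$, write $\varphi_0$ as the solvability of a system of
equations, and let $\varphi$ say that this system has a solution in
$L\otimes_{\F_p}\F_q$. In coordinates, this is an existential formula
without parameters. The ring $L\otimes_{\F_p}\F_q$ is a product of
constant extensions of $L$, and constant extensions do not change value
groups. So the first case applies to each factor and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrality}]
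Let $\ell^e$ bound the $\ell$-parts of the ramification indices. Choose
$\varpi_1,\varpi_2\in k$ of order $1$ at $\pp$ whose divisors have no
other prime in common. Put $d_i=\varpi_i^{1/\ell^e}$, and work in the
finite extension $L_1=L(d_1,d_2)$. By Abhyankar's lemma, in every finite
subextension of $L_1/k$ containing $d_1,d_2$, the ramification indices
above $\pp$ have $\ell$-part exactly $\ell^e$. So
$\Sigma(d_1)\cap\Sigma(d_2)$ is the set of primes of $L_1$ above $\pp$.
By weak approximation in the global subfields, $J(d_1)+J(d_2)$ is the
set of elements of $L_1$ that vanish at all these primes. It is
diophantine by Theorem~\ref{main}, and it meets $L$ in $\MM_\pp$.

In case (a), let $n$ bound the ramification indices. Then $x\in\OO_\pp$
if and only if $\varpi_1x^n\in\MM_\pp$.

In case (b) we use an idea from \cite{Feh15}. We may assume that $f$ is
monic and irreducible. Then $1/f(y)\in\OO_\pp$ for all $y\in L$. For
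$a\neq0$ the curve $af(y_1)f(y_2)=1$ is absolutely irreducible, as the
Newton polygon at a simple zero of $f(y_2)$ shows. By Weil's estimate
there is $N\geq1$ such that the curve has a point over every finite
field which contains $a$ and is not contained in $\F_{p^N}$. We claim
that
\[
x\in\OO_\pp\ \Leftrightarrow\ (\exists\,y_1,y_2\in L)\quad
(x^{p^N}-x)\Bigl(x-\frac1{f(y_1)f(y_2)}\Bigr)\in\MM_\pp .
\]
If $x$ has a pole above $\pp$, so do both factors. If $x\in\OO_\pp$,
both factors are integral. At each prime of $k(x)$ above $\pp$, either
the first factor vanishes, or there are residues of $y_1,y_2$ that make
the second vanish. Weak approximation in $k(x)$ finishes the proof.
\end{proof}

\begin{rem}\label{strict}
Theorem~\ref{main} fails if $v(x)>0$ is replaced by $v(x)\geq0$, even
when the formula may depend on $L$ and use parameters. The argument is
in the spirit of \cite{AF17}. Let $v$ be a prime of the algebraic
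closure of $\F_p(t)$ with $v(t)=1$, and let $L$ be the fixed field of a
Sylow pro-$\ell$ subgroup of its inertia group. Then $(L,v)$ is a tame
henselian field with value group $\Z_{(\ell)}$ and residue field
$\Fbar_p$. By F.~K.~Schmidt's theorem its other primes have divisible
value groups, so $\Sigma(t)=\{v\}$.

Suppose that an existential formula holds on the whole valuation ring.
In a nonprincipal ultrapower it then holds for some $x$ with
transcendental residue. Refine the valuation of the ultrapower by a
valuation of its residue field at which $x$ has a pole. This gives a
tame extension of $(L,v)$ in whose value group $\Z_{(\ell)}$ is pure.
Being dense in $\Q$, it is existentially closed in that group. A tame
field is existentially closed in a tame extension whenever its value
group and residue field are \cite{Kuh16}. So the formula also holds for
some $x\in L$ with $v(x)<0$.
\end{rem}

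\section{Diophantine sets over the perfect closure}\label{sectionperf}

\noindent{\bf Notation.} Let $C$, $k$ and $K$ be as in
Theorem~\ref{perfect}. Let $g$ be the genus of $k$, let $t$ be a
separating element, and put $n=[k:C(t)]$. Fix a prime $\ell>n$ with
$\ell\neq p$. From now on $q$ is a power of $p$ such that
$\ell\mid q-1$ and $\gamma:=q-4-4g$ satisfies
\[
\gamma>1+\sqrt q,\qquad \gamma\geq4n(g+1).
\]
It suffices to prove the theorem after a finite constant extension. So
we assume that $\F_q\subseteq C$, and that $C=\F_q$ if $C$ is finite. By
a point we mean an $\Fbar_p$-point of the curve of $k$. Orders of
elements of $K$ at points lie in $\Z[1/p]$.

A nonconstant $x\in K$ is uniquely of the form $x_0^{p^j}$ with
$x_0\in k\setminus k^p$ and $j\in\Z$. Put $h(x)=\deg x_0$. By the
Riemann--Hurwitz formula, $x_0$ ramifies at no more than $2h(x)+2g-2$
points, and their ramification indices add up to at most twice this
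number. So the set
\[
\Delta(x):=\{P: x_0(P)\in\F_q\mbox{ and $x_0$ is unramified at }P\}
\]
has at least $\gamma h(x)$ elements.

The next lemma uses the approach to Frobenius orbits of Pasten
\cite{Pas17}; see also \cite{Daa25}.

\begin{lem}\label{frobenius}
The set $\{(t^{q^s},x,x^{q^s}):x\in K,\ s\in\Z\}$ is diophantine over
$K$.
\end{lem}
\begin{proof}
Write $x\sim y$ if $y-a\in(x-a)K^{*\ell}$ for all $a\in\F_q$. This
relation is diophantine and symmetric, and $x\sim x^{q^s}$ for all
$s\in\Z$.

Conversely, let $x\sim y$ with $x$ nonconstant. For $P\in\Delta(x)$ and
$a\in\F_q$, the order of $y-a$ at $P$ is prime to $\ell$ exactly when
$a=x(P)$. So $y$ is nonconstant and $y(P)=x(P)$. By symmetry we may
assume that $h(y)\leq h(x)$. Write $x=x_0^{p^i}$, $y=y_0^{p^j}$ and
$q=p^f$, and choose $e\equiv i-j\bmod f$ with $|e|\leq f/2$. Consider
$y_0-x_0^{p^e}$ if $e\geq0$, and $y_0^{p^{-e}}-x_0$ if $e<0$. This
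function vanishes on $\Delta(x)$ and has degree at most
$(1+\sqrt q)h(x)$, so it is zero. Hence $e=0$ and $x_0=y_0$, which gives
$y=x^{q^s}$ for some $s\in\Z$.

We show that the set in the lemma consists of the $(T,x,y)$ with
\[
t\sim T\quad\mbox{and}\quad (t-a)x\sim(T-a)y\mbox{ for all }a\in\F_q .
\]
These conditions are necessary. Assume that they hold. Then $T=t^{q^s}$
for some $s$. If $x=0$, then $y=0$. Otherwise choose distinct
$a_1,a_2,a_3$ for which $(t-a_i)x$ is nonconstant. There are integers
$s_i$ with
\[
y=x^{q^{s_i}}(t-a_i)^{q^{s_i}-q^s},\qquad i=1,2,3.
\]
If some $s_i$ equals $s$, we are done. If not, comparing orders at a
zero of $t-a_i$ shows that the $s_i$ are distinct, and that $x$ has
nonzero order at a zero $P$ of $t-a_1$. But the equations for $i=2,3$
give $\ord_Px=0$, a contradiction.
\end{proof}

In existential formulas we may therefore quantify over exponents
$s\in\Z$, represented by $t^{q^s}$, and use the terms $x^{q^s}$. The
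height bound and the removal of poles below follow \cite{PV26}, and the
proof of the claim follows \cite[Proposition~2.9]{Feh26}.

\begin{proof}[Proof of Theorem~\ref{perfect}]
Let $\pp$ be a prime of $K$. As in Section~\ref{infinite}, its maximal
ideal is $J(\varpi_1)+J(\varpi_2)$ for suitable uniformizers
$\varpi_i\in k$, so it is diophantine. The residue field is algebraic
over $\F_p$. Hence $\ord_\pp x\geq0$ if and only if
$\ord_\pp(x^{q^s}-x)>0$ for some $s\neq0$, and the valuation ring is
diophantine. Applying this to $t^{q^s}/t$ at a zero of $t$, we see that
the condition $s\geq0$ is diophantine.

Let $J'(d)$ be the set of elements vanishing at those primes of
$\Sigma(d)$ which are not poles of $t$. By weak approximation,
$J'(d)=\bigcup_{j\geq0}\bigl(J(d)+t^{q^j}J(d)\bigr)$. So the relation
$x\in J'(d)$ is diophantine. For $s\geq1$ put $d_s=t^{q^s}-t$. Every
zero of $d_s$ has order between $1$ and $n$, so it lies in
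$\Sigma(d_s)$. Consider the diophantine condition
\[
H(x,s):\qquad x\in\F_q\quad\mbox{or}\quad
x\notin\F_q\mbox{ and }d_s\in J'(x^q-x).
\]
Each $x\in K$ satisfies it for all sufficiently divisible $s$. If $x$ is
nonconstant and $H(x,s)$ holds, then $t(P)\in\F_{q^s}\cup\{\infty\}$ for
all $P\in\Delta(x)$. Therefore
\begin{equation}\label{height}
\gamma h(x)\leq n(q^s+1).
\end{equation}

\noindent{\bf Claim:} Let $X$ be the set of $x\in K$ such that, for some
$s\geq1$, $H(x,s)$ holds and $(x^{q^s}-x)^2/d_s\in J'(d_s)$. Then
$C[t]\subseteq X\subseteq k$.

\noindent{\bf Proof of Claim:} If $x\in C[t]$ and $s$ is sufficiently
divisible, then $d_s$ divides $x^{q^s}-x$ in $C[t]$, so $x\in X$. Now
suppose that $x\in X\setminus k$, so that $x=x_0^{1/p^j}$ with $j\geq1$.
At every zero $P$ of $d_s$ we have $\ord_P(x^{q^s}-x)>1/2$. Hence
$\ord_P(x_0^{q^s}-x_0)>1$, and $x_0$ ramifies at $P$. There are at least
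$q^s$ such points, so \eqref{height} gives
\[
q^s\leq2h(x)+2g-2\leq2(g+1)h(x)\leq(q^s+1)/2 .
\]
This is impossible, and the claim follows.

\smallskip
Let $e_1,\dots,e_n$ be a basis of $k$ over $C(t)$. By the claim, $k$ is
the set of quotients $(\sum_ix_ie_i)/y$ with $x_i,y\in X$ and $y\neq0$.
This proves (1).

Now let $C=\F_q$. Fix a prime $\pp$ and a uniformizer $\varpi\in k$.
Represent natural numbers as the orders at $\pp$ of nonzero elements of
$k$ that are integral at $\pp$. By (1) and Lemma~\ref{frobenius},
equality, addition and $\mid_p$ are diophantine over $K$. By
Theorem~\ref{logic}(1), so is every listable relation among these
orders. Since $\varpi^{q^s}$ has order $q^s$, the relation
$s'=(n(q^s+1))!$ between exponents is diophantine.

Consider the $x\in k$ such that for some $s\geq1$, and this $s'$,
\[
H(x,s)\quad\mbox{and}\quad d_{s'}x^n\in J'(d_{s'}).
\]
Every element of $k$ that is integral over $\F_q[t]$ has this property.
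Conversely, by \eqref{height}, each pole of such an $x$ is a prime whose
degree divides $s'$. If it were not a pole of $t$, it would be a zero of
$d_{s'}$ of order at most $n$, and $d_{s'}x^n$ would not vanish there.
So the integral closure of $\F_q[t]$ in $k$ is diophantine over $K$. By
Theorem~\ref{logic}(2),(3), every listable relation on $\F_q[t]$ is
diophantine over $K$.

Finally, every $x\in K$ satisfies
\[
f_0\,x^{q^s}=f_1e_1+\dots+f_ne_n
\]
for some $s\geq0$ and $f_0,\dots,f_n\in\F_q[t]$ with $f_0\neq0$. The
surjection $(t^{q^s},f_0,\dots,f_n)\mapsto x$ is computable, and its
graph is diophantine. A listable relation on $K$ pulls back along it to
a listable relation on $\F_q[t]$, so it is diophantine. Conversely,
diophantine sets are listable because $K$ is a computable field. This
proves (2).
\end{proof}

\end{document}
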